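\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremKW}{Theorem KW}
\newtheorem*{theoremHR}{Theorem HR}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\begin{document}

\title[A direct proof of a resolvent criterion]{A direct proof of a
  resolvent criterion for similarity to a normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of a theorem of Dritschel, Est\'evez and
  Yakubovich: a Hilbert space operator with spectrum on a
  $C^{1+\alpha}$ Jordan curve is similar to a normal operator if its
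  resolvent has first order growth, with constant $1$ on one side of
  the curve.  The main step is a differential inequality for mean
  squares of the resolvent, and the similarity is obtained from a limit
  of these means.  Spectral sets, pseudoanalytic continuation and
  earlier similarity criteria are not used, and the curve need not
  have exterior tangent disks.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space $H$, with
spectrum on a smooth curve $\Gamma$.  A 1969 theorem of
Stampfli~\cite{St69} says that $T$ is normal if
$\|(\lambda-T)^{-1}\|\le 1/\dist(\lambda,\Gamma)$ near $\Gamma$, on
both sides.  It extends work of Nieminen~\cite{Ni} on the line and of
Donoghue~\cite{Do} on the circle.  With a larger constant in place of
$1$, even similarity to a normal operator can fail; see~\cite{NT}.

Stampfli asked in~\cite{St72} whether similarity survives if the
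constant $1$ is kept on one side only.  The affirmative answer is the
main theorem of Dritschel, Est\'evez and
Yakubovich~\cite[Theorem~1]{DEY}.  Here a Jordan curve is of class
$C^{1+\alpha}$, $0<\alpha<1$, if it has a parametrization by the unit
circle whose derivative is H\"older of order $\alpha$ and has no zeros.

\begin{theorem}
  \label{main}
  Let $\Omega$ be the inner domain of a Jordan curve $\Gamma$ of class
  $C^{1+\alpha}$, and let $T$ be a bounded operator on $H$ with
  $\sigma(T)\subset\Gamma$.  Suppose that there are an open set
  $U\supset\Gamma$ and a constant $K$ for which
  \begin{align}
    \|(\lambda-T)^{-1}\| &\le \frac{1}{\dist(\lambda,\Gamma)},
    \qquad \lambda\in U\setminus\overline\Omega, \label{outer}\\
    \|(\lambda-T)^{-1}\| &\le \frac{K}{\dist(\lambda,\Gamma)},
    \qquad \lambda\in\Omega. \label{inner}
  \end{align}
  Then $T$ is similar to a normal operator.
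\end{theorem}

The argument in~\cite{DEY} has three stages.  A theorem
from~\cite{Tests} is used to make $\overline\Omega$ a $K'$-spectral set
for $T$.  Dynkin's calculus~\cite{Dy}, with a comparison theorem for
resolvents, then carries the problem to the unit circle.  There a
criterion of Van~Casteren~\cite{VC80} applies.  The first stage calls
for disks touching $\Omega$ from outside, which a $C^{1+\alpha}$ domain
need not have (see Section~\ref{comments}).

Our purpose is to give a direct proof, valid for every $C^{1+\alpha}$
curve.  It starts from a simple observation: if $\Re T\le0$, then
$(\Re\lambda)\|(\lambda-T)^{-1}x\|^2$ is superharmonic in the right
half-plane.  We show that under~\eqref{outer} the same holds in
conformal coordinates outside $\Gamma$, up to an error which Gronwall's
inequality absorbs.  This bounds the mean squares of the resolvent from
above.  Cauchy's formula and~\eqref{inner} bound them from below.  In
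the limit they define an equivalent inner product in which $T$ is
normal.

Several of the ingredients have precedents.  Mean squares of the
resolvent, and their use in duality with those of the adjoint, come
from Van~Casteren~\cite{VC83} and Naboko~\cite{Na}, whose criteria were
extended to curves in~\cite[Section~5]{DEY}.  Taking a generalized
limit of inner products is Sz.-Nagy's device~\cite{SzN}.  Converting a
resolvent bound at the center of an exterior disk into a lower bound
for a real part is standard in work on double-layer potentials;
see~\cite{BBC,CG}.  The step that we have not seen elsewhere is the use
of such a bound, for disks of shrinking radius, to estimate a Laplacian
(Lemmas~\ref{pointwise} and~\ref{upper}).

Only two results beyond basic analysis are quoted, both from classical
function theory: the Kellogg--Warschawski theorem on conformal maps and
the Hartogs--Rosenthal theorem on rational approximation.
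Section~\ref{coordinates} sets up the coordinates, and
Section~\ref{means} contains the two mean-square bounds.
Theorem~\ref{main} is deduced in Section~\ref{proof}, and
Section~\ref{comments} comments on exterior disks.

\section{Conformal coordinates near $\Gamma$}
\label{coordinates}

From now on the hypotheses of Theorem~\ref{main} are in force, and
$R(\lambda)=(\lambda-T)^{-1}$.  We write $\zeta=s+it$, and ``for small
$s$'' means for all $s$ in some interval $(0,s_0]$.  The number $s_0$
and the positive constants $c,C$, which may change from line to line,
do not depend on $s$, $t$ or the vectors involved.

The following is the Kellogg--Warschawski theorem;
see~\cite[Theorems~3.5 and~3.6]{Po}.

\begin{theoremKW}
  If $g$ maps the unit disk $\D$ conformally onto the inner domain of a
  $C^{1+\alpha}$ Jordan curve, then $g$ extends to a homeomorphism of
  the closures, and $g'$ extends to a function on $\overline\D$ which
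  is H\"older of order $\alpha$ and has no zeros.
\end{theoremKW}

Fix $a\in\Omega$.  Take such a map $g$, with $g(0)=0$, for the image of
$\Gamma$ under $z\mapsto 1/(z-a)$, and set
\[
  \varphi(\zeta)=a+\frac1{g(e^{-\zeta})},\qquad
  \lambda_s(t)=\varphi(s+it),\qquad s\ge0.
\]
The function $\varphi$ is $2\pi i$-periodic and maps the half-plane
$s>0$ holomorphically onto $\C\setminus\overline\Omega$.  In the strip
$0\le s\le1$, its derivative is bounded, bounded away from zero, and
H\"older of order $\alpha$.  The curve $\lambda_0$ is $\Gamma$, and
$\varphi'(it)$ is an outer normal vector at $\varphi(it)$.  For $s>0$,
the curve $\lambda_s(t)$, $0\le t\le2\pi$, winds once around
$\overline\Omega$ in the positive direction.

Let $\delta(z)$ be the signed distance from $z$ to $\Gamma$, positive
outside $\overline\Omega$ and negative in $\Omega$.  All the geometry
we need is in the next lemma.

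\begin{lemma}
  \label{geometry}
  Uniformly for $0\le s\le1$, real $t$ and complex $w$ with $|w|\le1$,
  \[
    \delta\big(\varphi(\zeta)+w\varphi'(\zeta)\big)
    =|\varphi'(\zeta)|\,(s+\Re w)+O\big((s+|w|)^{1+\alpha}\big).
  \]
\end{lemma}

\begin{proof}
  If $n$ is the outer unit normal at $z\in\Gamma$, then
  \begin{equation}
    \label{flat}
    \delta(z+v)=\Re(v\overline n)+O(|v|^{1+\alpha}),\qquad v\in\C,
  \end{equation}
  uniformly in $z$.  Indeed, $|\delta(z+v)|\le|v|$, so only small $v$
  matter.  After a rigid motion, $z=0$ and $n=i$.  In a neighborhood of
  $0$ of size independent of $z$, the domain $\Omega$ is then the region
  below the graph of a function $h$ with $|h(\xi)|\le C|\xi|^{1+\alpha}$.
  Put $b=\Im v-h(\Re v)$.  Then $\delta(v)$ has the sign of $b$, and
  $|\delta(v)|\le|b|$.  A point $\xi+ih(\xi)$ of $\Gamma$ nearest to $v$
  has $|\xi|\le2|v|$, so
  $|\delta(v)|\ge|\Im v-h(\xi)|\ge|b|-C|v|^{1+\alpha}$.  This
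  gives~\eqref{flat}.

  Now take $z=\varphi(it)$ and $n=\varphi'(it)/|\varphi'(it)|$.  Since
  $\varphi'(\zeta)=\varphi'(it)+O(s^\alpha)$, we have
  \[
    \varphi(\zeta)+w\varphi'(\zeta)
    =z+(s+w)\varphi'(it)+O\big((s+|w|)s^\alpha\big),
  \]
  and the lemma follows from~\eqref{flat}.
\end{proof}

Taking $w=0$ and using~\eqref{outer}, we see that
$\|R(\varphi(\zeta))\|\le C/s$ for small $s$.

\section{Mean-square bounds for the resolvent}
\label{means}

Put $\theta=2/(2+\alpha)$, so that $0<\theta<1$.  We first
use~\eqref{outer} at distance about $s^\theta$ from $\Gamma$ to control
the resolvent at the much smaller distance $s$.

\begin{lemma}
  \label{pointwise}
  For small $s$, the operator $B=\varphi'(\zeta)R(\varphi(\zeta))$
  satisfies
  \[
    s\|By\|^2-\Re\langle By,y\rangle\le Cs^{-\theta}\|y\|^2,
    \qquad y\in H.
  \]
\end{lemma}

\begin{proof}
  Let $\lambda=\varphi(\zeta)$, $\rho=s^\theta\ge s$ and
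  $\mu=\lambda+\rho\varphi'(\zeta)$.  For small $s$ we have $\mu\in U$
  and, by Lemma~\ref{geometry},
  \[
    \delta(\mu)\ge|\varphi'(\zeta)|\,(\rho+s-C\rho^{1+\alpha})>0.
  \]
  Since $(\mu-T)R(\lambda)y=y+\rho By$, the estimate~\eqref{outer} at
  $\mu$ gives
  \[
    \|y+\rho By\|\ge\delta(\mu)\|R(\lambda)y\|
    \ge(\rho+s-C\rho^{1+\alpha})\|By\|.
  \]
  Square this, use
  $(\rho+s-C\rho^{1+\alpha})^2\ge\rho^2+2\rho(s-C\rho^{1+\alpha})$,
  cancel $\rho^2\|By\|^2$ and divide by $2\rho$.  The result is
  \[
    s\|By\|^2-\Re\langle By,y\rangle
    \le\frac{\|y\|^2}{2\rho}+C\rho^{1+\alpha}\|By\|^2.
  \]
  Finally, $\|B\|\le C/s$ and
  $\rho^{1+\alpha}s^{-2}=\rho^{-1}=s^{-\theta}$.
\end{proof}

For $x\in H$ and $s>0$, define
\[
  E_x(s)=s\int_0^{2\pi}\|R(\lambda_s(t))x\|^2\,dt,\qquad
  E^*_x(s)=s\int_0^{2\pi}\|R(\lambda_s(t))^*x\|^2\,dt.
\]

\begin{lemma}
  \label{upper}
  For small $s$ and all $x\in H$, both $E_x(s)$ and $E^*_x(s)$ are at
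  most $C\|x\|^2$.
\end{lemma}

\begin{proof}
  The function $f(\zeta)=R(\varphi(\zeta))x$ is holomorphic for $s>0$,
  and $f'=-Bf$.  We have $\Delta\|f\|^2=4\|f'\|^2$ and
  $\partial_s\|f\|^2=2\Re\langle f',f\rangle$, where
  $\Delta=\partial_s^2+\partial_t^2$.  So by Lemma~\ref{pointwise} with
  $y=f(\zeta)$,
  \[
    \Delta\big(s\|f\|^2\big)
    =4\big(s\|Bf\|^2-\Re\langle Bf,f\rangle\big)
    \le Cs^{-\theta}\|f\|^2,\qquad 0<s\le s_0.
  \]
  Integration over a period in $t$ removes the term with $\partial_t^2$
  and leaves
  \[
    E_x''(s)\le Cs^{-1-\theta}E_x(s),\qquad 0<s\le s_0.
  \]
  As $R\circ\varphi$ and its derivative are bounded on the line
  $s=s_0$, both $E_x(s_0)$ and $|E_x'(s_0)|$ are at most $C\|x\|^2$.
  By Taylor's formula,
  \begin{align*}
    E_x(s)&=E_x(s_0)+(s-s_0)E_x'(s_0)+\int_s^{s_0}(u-s)E_x''(u)\,du\\
    &\le C\|x\|^2+C\int_s^{s_0}u^{-\theta}E_x(u)\,du.
  \end{align*}
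  Since $\int_0^{s_0}u^{-\theta}\,du<\infty$, Gronwall's inequality
  yields $E_x(s)\le C\|x\|^2$.

  The bound for $E_x^*$ is the same statement for $T^*$, the mirror
  image of $\Gamma$ in the real axis, and the map
  $\zeta\mapsto\overline{\varphi(\overline\zeta)}$.
\end{proof}

The next lemma is the only place where~\eqref{inner} is used.

\begin{lemma}
  \label{lower}
  For small $s$ and all $x\in H$, we have $E_x(s)\ge c\|x\|^2$.
\end{lemma}

\begin{proof}
  Fix a trigonometric polynomial $\nu(t)$ so close to $3\varphi'(it)$
  that $\Re\big(\nu(t)/\varphi'(\zeta)\big)\ge2$ for all $t$ and small
  $s$.  Consider the closed curves $\lambda=\lambda_s(t)$ and
  $\kappa=\lambda_s(t)-s\nu(t)$.  Lemma~\ref{geometry} with
  $w=-s\nu(t)/\varphi'(\zeta)$ shows that $\delta(\kappa)\le-cs$ for
  small $s$.  Thus $\kappa$ lies in $\Omega$, and $\|sR(\kappa)\|\le C$
  by~\eqref{inner}.  The curve $\lambda$ surrounds $\sigma(T)$, while
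  $R$ is holomorphic in the simply connected domain $\Omega$.  Hence,
  with primes denoting derivatives in $t$,
  \begin{equation}
    \label{cauchy}
    2\pi i\,I=\int_0^{2\pi}
    \big(\lambda'R(\lambda)-\kappa'R(\kappa)\big)\,dt.
  \end{equation}
  The resolvent identity gives $R(\kappa)=[I+s\nu R(\kappa)]R(\lambda)$,
  so the integrand equals
  \[
    R(\lambda)\big[\lambda'(\kappa-T)-\kappa'(\lambda-T)\big]R(\kappa)
    =sR(\lambda)MR(\lambda),
  \]
  where
  \[
    M=\big[\nu'(\lambda-T)-\nu\lambda'\big]\big[I+s\nu R(\kappa)\big],
    \qquad \|M\|\le C.
  \]
  Apply~\eqref{cauchy} to $x$ and take the inner product with $x$.  By
  the Cauchy--Schwarz inequality and Lemma~\ref{upper},
  \begin{align*}
    2\pi\|x\|^2
    &\le Cs\int_0^{2\pi}\|R(\lambda)x\|\,\|R(\lambda)^*x\|\,dt\\
    &\le CE_x(s)^{1/2}E^*_x(s)^{1/2}\le CE_x(s)^{1/2}\|x\|.\qedhere
  \end{align*}
\end{proof}

\section{The proof of Theorem~\ref{main}}
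\label{proof}

We recall the Hartogs--Rosenthal theorem; see~\cite[Chapter~II,
\S8]{Ga}.

\begin{theoremHR}
  On a compact subset of $\C$ of zero area, every continuous function
  is a uniform limit of rational functions with poles off that set.
\end{theoremHR}

\begin{proof}[Proof of Theorem~\ref{main}]
  Define $V_s\colon H\to L^2([0,2\pi];H)$ by
  $(V_sx)(t)=\sqrt s\,R(\lambda_s(t))x$, and put $Q_s=V_s^*V_s$.  Then
  $\langle Q_sx,x\rangle=E_x(s)$, so Lemmas~\ref{upper} and~\ref{lower}
  say that $cI\le Q_s\le CI$ for small $s$.  Let $Q$ be a cluster point
  of $Q_s$ in the weak operator topology as $s\to0$.  It too satisfies
  $cI\le Q\le CI$.

  Let $r$ be a rational function with poles off $\Gamma$.  The function
  $q(\lambda,z)=(r(z)-r(\lambda))/(\lambda-z)$ is holomorphic near
  $\Gamma\times\Gamma$.  Therefore
  $R(\lambda)r(T)-r(\lambda)R(\lambda)=q(\lambda,T)$ stays bounded as
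  $\lambda$ approaches $\Gamma$, and in operator norm
  \[
    V_s\,r(T)=r(\lambda_s)V_s+O(\sqrt s).
  \]
  Here $r(\lambda_s)$ acts by multiplication, and the error term may
  depend on $r$.  In particular, $V_sT=\lambda_sV_s+O(\sqrt s)$, whence
  \[
    Q_s\,r(T)-T^*Q_s
    =V_s^*\big(r(\lambda_s)-\overline{\lambda_s}\big)V_s+O(\sqrt s).
  \]
  Since $\lambda_s\to\lambda_0$ uniformly and closed balls are weakly
  closed, it follows that
  \[
    \|Q\,r(T)-T^*Q\|\le C\max_{z\in\Gamma}|r(z)-\overline z|,
  \]
  with $C$ independent of $r$.  By Theorem~HR, the right side can be
  made arbitrarily small.  So $A=Q^{-1}T^*Q$ is a norm limit of rational
  functions of $T$, and commutes with $T$.  The adjoint of
  $N=Q^{1/2}TQ^{-1/2}$ is $Q^{1/2}AQ^{-1/2}$, and therefore $N$ is
  normal.
\end{proof}

\begin{remarks}
  (1) The theorem also holds with constant $1$ in $U\cap\Omega$ and
  constant $K$ outside $\overline\Omega$, as noted in~\cite{DEY}.  In
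  the proof above, take $\varphi(\zeta)=g(e^{-\zeta})$ with $g$ a
  conformal map of $\D$ onto $\Omega$, and reverse the signs of
  $\delta$ and $n$.  Now $\lambda$ lies in $\Omega$ and $\kappa$ winds
  once clockwise around $\overline\Omega$, so~\eqref{cauchy} remains
  true.  Nothing else changes.

  (2) The numerator $1$ in~\eqref{outer} may be replaced by
  $1+C\dist(\lambda,\Gamma)^\alpha$.  Its exact value is used only in
  Lemma~\ref{pointwise}, where $\delta(\mu)$ is then replaced by
  $\delta(\mu)-C\delta(\mu)^{1+\alpha}$, and the loss is absorbed in the
  term $C\rho^{1+\alpha}$.  Resolvent bounds outside the unit disk with
  a constant tending to $1$ are studied by Chalmoukis, Tsikalas and
  Yakubovich~\cite{CTY}, in connection with similarity to a
  contraction.
\end{remarks}

\section{A comment on exterior disks}
\label{comments}

The result from~\cite{Tests} that is quoted as Theorem~A in~\cite{DEY}
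assumes that each point of $\Gamma$ is touched by an exterior disk of
a fixed radius, with the sharp resolvent bound holding at its center.
For a $C^2$ curve this follows from~\eqref{outer}.  For a
$C^{1+\alpha}$ curve there may be no such disk.

\begin{example}
  Let $\Omega$ be a $C^{1+\alpha}$ Jordan domain which coincides near
  $0$ with $\{z:\Im z<|\Re z|^{1+\alpha}\}$.  An exterior disk of radius
  $\rho$ touching $\Omega$ at $0$ would have to be centered at $i\rho$.
  Near $0$ its boundary is the graph of a function of order $\xi^2$,
  which lies below $|\xi|^{1+\alpha}$ for small $\xi\ne0$.  So the disk
  meets $\Omega$, however small $\rho$ is.
\end{example}

Thus the deduction of Theorem~\ref{main} from that result, as written
in the arXiv version of~\cite{DEY}, does not cover every curve allowed
by the statement.  Lemma~\ref{pointwise} needs no tangency.  It uses an
exterior disk with radius of order $s^\theta$, which may miss the given
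boundary point by $O(s^{\theta(1+\alpha)})$.  The price is the error
$Cs^{-\theta}$, and this is harmless because it is integrable at $0$.

\end{document}
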